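# A Classification of Convex Programs for Fisher's Market Model and its Generalizations

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the generalizations of Fisher's market model in which supply and demand come from a potential function. They include homogeneous, quasi-linear and spending constraint utilities, transaction costs, earning limits, utility limits, and mixtures of these. For every such model that contains the linear Fisher markets and meets a regularity condition, we prove the following.

- The model has a convex program if and only if, for some $a\in[0,1]$, the potential of every agent is convex in the $a$-th powers of the prices. The duals of the Shmyrev and Eisenberg–Gale programs are the cases $a=0$ and $a=1$. If no $a$ works, the set of equilibria can have exponentially many components.
- Equilibrium prices can be computed to exponential precision in polynomial time if such an $a$ exists, and in quasi-polynomial time if all agents satisfy gross substitutability. In every other case the problem is CLS-complete.
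- In particular, earning limits make the problem CLS-complete once linear buyers are joined by Leontief buyers, or by CES buyers with any fixed $\rho<0$.

## 1 Introduction

Much of the algorithmic theory of Fisher markets rests on two convex programs. The program of Eisenberg and Gale [EG59] handles linear utilities and extends to all concave homogeneous utilities [Eis61]. The program of Shmyrev [Shm09] works with spending in place of allocations, and extends to spending constraint utilities [BDX11].

Devanur, Jain, Mai, Vazirani and Yazdanbod [DJM+16] (see also [CDG+17]) showed that, for linear utilities, the two programs have the same dual, written once in the prices and once in their logarithms. They also introduced two models: $\mathcal M_1$, where sellers have earning limits, and $\mathcal M_2$, where buyers have utility limits. Shmyrev's program extends to $\mathcal M_1$ with linear or spending constraint utilities. The Eisenberg–Gale program extends to $\mathcal M_2$ with linear, CES or Leontief utilities. They asked whether there are convex programs for the two limits together, and for $\mathcal M_1$ with Leontief or CES utilities.

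Later work has treated one model at a time. Bei, Garg, Hoefer and Mehlhorn [BGHM19] gave algorithms for linear markets with either limit. For linear markets with both limits, Garg, Hoefer and Mehlhorn [GHM24] showed that the equilibria need not form a convex set. For money-clearing instances they gave an FPTAS and proved membership in $\mathrm{PPAD}\cap\mathrm{PLS}$. Garg, Husić and Végh [GHV21] approximated equilibria under earning limits and gross substitutes, in time polynomial in $1/\varepsilon$. These results do not say which models have convex programs, or what happens in those that do not.

We answer both questions for models with a potential function. Such a model is a class $\Gamma$ of agent types. Let $I(\Gamma)$ be the set of $a\in[0,1]$ such that every type has a potential that is convex in the variables $p_j^a$, read as $\log p_j$ when $a=0$. This is an interval, and it can be computed one type at a time from second derivatives.

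Theorem 8 says that $\Gamma$ has a convex program exactly when $I(\Gamma)\ne\emptyset$. So the two classical duals are the ends of a one-parameter family, and this family covers every model that has a convex program of any form. Earning limits force $a=0$. Utility limits and Leontief utilities each force $a=1$. This explains why both combinations resisted the authors of [DJM+16].

Theorem 9 is a trichotomy for computing equilibria when the precision is given in binary.

| Condition on $\Gamma$ | Complexity |
|---|---|
| $I(\Gamma)\neq\emptyset$ | polynomial time |
| $I(\Gamma)=\emptyset$, gross substitutes | quasi-polynomial time |
| $I(\Gamma)=\emptyset$, not gross substitutes | CLS-complete |

Thus, unless CLS has quasi-polynomial algorithms, convexity and gross substitutability are the only sources of tractability among these models. We do not prove a lower bound for the middle row.

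The main step is to build an unstable equilibrium from the sole assumption that no exponent works. Different agents rule out different exponents, along unrelated directions, and their trades do not balance. We superimpose copies of them along a geometric progression of scales, so that the imbalances cancel on all but a bounded number of goods. One unstable market and one pair of complements then suffice to simulate any quadratic program.

Several ingredients have precedents. Cheung, Cole and Devanur [CCD13] studied markets with convex potentials. Codenotti, McCune, Penumatcha and Varadarajan [CMPV05] used powers of prices to obtain a convex formulation of CES exchange markets. Chen, Paparas and Yannakakis [CPY17] used linear traders to turn a local defect of demand into PPAD-hardness for exchange markets. Kroer, Mehta and Nan [KMN26] and Liu, Ma, Tao, Yang and Zheng [LMT+26] proved CLS-completeness for markets with chores. Like them, we reduce from the quadratic programs of [FGHS25] through a Taylor expansion of a price potential. The quasi-polynomial bound uses the algorithm of Chen, Gao, Li and Yannakakis [CGLY26] for Tarski fixed points.

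## 2 Models

Goods are divisible and prices are positive. We write $p_j=e^{q_j}$. An agent responds to prices with a vector $z$ of *net receipts*: $z_j$ is the money he receives for good $j$ minus the money he pays for it. We consider agents whose set of responses is the subdifferential $\partial F(q)$ of a function $F$, called the *potential*.

A *type* is a function $F:\mathbb R^k\to\mathbb R$. An *agent* of type $F$ is given by distinct goods $j_1,\dots,j_k$, a rational weight $w>0$, and rational units $\lambda_1,\dots,\lambda_k>0$. His potential is
$$w\,F(q_{j_1}+\log\lambda_1,\dots,q_{j_k}+\log\lambda_k).$$
A *class* $\Gamma$ is a set of types. A *$\Gamma$-market* is a finite set of agents with types in $\Gamma$, and its potential $\Phi$ is the sum of theirs. The vector $q$ is an *equilibrium* if responses can be chosen so that every market clears, that is, if $0\in\partial\Phi(q)$.

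**Sellers.** A seller who earns $E(p)$ at price $p$ has $F'(q)=E(e^q)$. A *Fisher seller* has $E(p)=p$, and his weight is his supply. A seller with an *earning limit* has $E(p)=\min(p,1)$. A seller with a *reserve price* has $F(q)=\max(e^q-1,0)$.

**Buyers.** For a concave utility that is homogeneous of degree one, let $c(p)$ be the least cost of one unit of utility, and put $\ell(q)=\log c(e^q)$. By Shephard's lemma, $\nabla\ell$ is the vector of budget shares. A buyer who spends $B(c)$ on a cheapest bundle has
$$F=-\psi\circ\ell,\qquad \psi'(t)=B(e^t).$$
A Fisher buyer has $B=1$, and his weight is his budget. A buyer with a *utility limit* has $B(c)=\min(1,c)$. Linear utilities have $\ell=\min_jq_j$. CES utilities have $\ell=\frac1\kappa\log\sum_j\alpha_je^{\kappa q_j}$ with $\kappa=\rho/(\rho-1)$, and Leontief utilities are the case $\kappa=1$.

A quasi-linear buyer has $F=\max(0,-\min_jq_j)$. A linear buyer with transaction costs $t_j$ has $F=-\min_j\log(e^{q_j}+t_j)$. A spending constraint buyer with rates $u_{jl}$ and segment sizes $B_{jl}$ has
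$$F=\max\Big\{\sum b_{jl}(\log u_{jl}-q_j):\ \sum b_{jl}=1,\ 0\le b_{jl}\le B_{jl}\Big\}.$$

**Standing assumptions.** Every class contains the Fisher seller and the linear Fisher buyers on one and two goods. Every type is *regular*, in the following sense.

- (R1) On each bounded box, $F+K\|q\|_2^2$ is convex for some $K$.
- (R2) $F$ is $C^3$ on an open set $\Omega_F$ whose complement has measure zero.
- (R3) On each bounded box, $F-K\sum_{j<l}q_jq_l$ is submodular for some $K$.

Condition (R1) gives $\partial F$ the usual sum and chain rules. Condition (R3) allows demand to jump, provided that the jump is a substitution. The specific types listed above are regular, because each is piecewise smooth and either has a locally Lipschitz gradient or is submodular and satisfies (R1).

A type satisfies *gross substitutability* if $F$ is submodular. This says that raising one price does not lower the agent's excess demand for another good.

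**The computational problem.** Equilibria need not exist in this generality, so we give a price range as part of the input. Let $D=[-R,R]^n$. A point $q\in D$ is an *$\varepsilon$-equilibrium* if some $z\in\partial\Phi(q)$ satisfies
$$z_j\le\varepsilon\ \text{ whenever } q_j>-R,\qquad z_j\ge-\varepsilon\ \text{ whenever } q_j<R .$$
So markets clear up to $\varepsilon$, except that a good may be in surplus at the lowest price or in shortage at the highest. Any minimizer of $\Phi$ on $D$ is a $0$-equilibrium. We write $R=\infty$ when there are no bounds.

The problem $\mathrm{EQ}(\Gamma)$ takes a $\Gamma$-market and rationals $R,\varepsilon>0$ in binary. It asks for a rational point within $\varepsilon$, in the maximum norm, of an $\varepsilon$-equilibrium. We add $R$ to the input length, so prices may range over exponentially many multiples of one another.

For complexity statements we assume that $\Gamma$ is *effective*. This means that from the description of a type and a bound $R$, in time polynomial in the description length and $R$, one can compute a Lipschitz constant and a constant for (R1) on $[-R,R]^k$. One can also evaluate $F$ there to $b$ bits, in time polynomial in $b$ as well. If the interval $I(\Gamma)$ defined below is a single point, we also require that its digits be computable in polynomial time.

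## 3 Convex programs in powers of the prices

For $a\in(0,1]$ let $\varphi_a(t)=(e^{at}-1)/a$, and let $\varphi_0(t)=t$. A potential is *$a$-convex* if it is a convex function of the variables $y_j=\varphi_a(q_j)$. A translation of $q$ is an affine map of $y$. Hence $a$-convexity is preserved by changes of units, by weights and by sums. Define
$$I(\Gamma)=\{a\in[0,1]:\ \text{every } F\in\Gamma \text{ is } a\text{-convex}\}.$$

**Lemma 1.** *Let $F$ be a type.*

*(a) $F$ is $a$-convex if and only if $\nabla^2F-a\,\mathrm{diag}(\nabla F)\succeq0$ on $\Omega_F$.*

*(b) $F$ is submodular if and only if $\partial_j\partial_lF\le0$ on $\Omega_F$ for all $j\ne l$.*

*Proof.* (a) Let $\tilde F$ be $F$ written in the variables $y$. By (R1), $F$ is locally a smooth function plus a supremum of affine functions with bounded slopes. These have uniformly bounded second derivatives in $y$, so $\tilde F$ is also locally convex up to a quadratic term.

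Hence each distributional derivative $\partial_v^2\tilde F$ is a measure that is locally bounded below by a multiple of Lebesgue measure. Its restriction to a null set is therefore nonnegative. So $\tilde F$ is convex if and only if its Hessian is positive semidefinite on the image of $\Omega_F$. By the chain rule, that Hessian is $\Lambda(\nabla^2F-a\,\mathrm{diag}(\nabla F))\Lambda$ with $\Lambda=\mathrm{diag}(e^{-aq_j})$.

(b) A continuous function is submodular if and only if its mixed distributional derivatives are nonpositive. By (R3), these are measures that are locally bounded above by a multiple of Lebesgue measure. So they are nonpositive outside $\Omega_F$. ∎

The condition in (a) is affine in $a$, so $I(\Gamma)$ is a closed interval. Nothing is lost by restricting to $[0,1]$: the Fisher seller needs $a\le1$, and the one-good buyer needs $a\ge0$.

**Lemma 2.** *If $a\in I(\Gamma)$, then for every $\Gamma$-market*
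$$\min_y\ \Phi\big(\varphi_a^{-1}(y_1),\dots,\varphi_a^{-1}(y_n)\big)\tag{$P_a$}$$
*is a convex program whose optimal solutions are exactly the equilibria.*

*Proof.* The objective is convex on an open convex domain, so its minimizers are the points where $0$ is a subgradient. The change of variables is a diffeomorphism, so these are the points with $0\in\partial\Phi(q)$. ∎

For linear Fisher markets, $(P_1)$ and $(P_0)$ are the duals of the Eisenberg–Gale and Shmyrev programs found in [DJM+16].

Convexity also gives an inequality of Arrow–Hurwicz type. Let $p^*$ be an equilibrium, let $p$ be a non-equilibrium, and let $f$ be an excess demand vector at $p$. The net receipts are $-p_jf_j$, so the subgradient inequality for $(P_a)$ reads
$$\sum_jp_jf_j\,\varphi_a\!\big(\log(p_j^*/p_j)\big)\ \ge\ \Phi(q)-\Phi(q^*)\ >\ 0.\tag{1}$$

**Lemma 3.** *Let $F=-\psi\circ\ell$ be a buyer whose spending curve $B$ is positive, continuous and piecewise smooth, with $-\ell$ regular. Put $s=\nabla\ell$. Then $F$ is $a$-convex if and only if $B(c)/c^a$ is nonincreasing and*
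$$\nabla^2\ell\preceq a\,(\mathrm{diag}(s)-ss^\top)\tag{2}$$
*wherever $\ell$ is smooth.*

*Proof.* We have
$$\nabla^2F-a\,\mathrm{diag}(\nabla F)=(a\psi'-\psi'')\,ss^\top+\psi'\big[a(\mathrm{diag}(s)-ss^\top)-\nabla^2\ell\big].$$
Since $\ell(q+t\mathbf 1)=\ell(q)+t$, we have $s^\top\mathbf 1=1$, and the bracket annihilates $\mathbf 1$. Testing on $\mathbf 1$ and on vectors orthogonal to $s$ shows that the sum is positive semidefinite if and only if both terms are. Finally, $\psi''\le a\psi'$ says that $B(c)/c^a$ is nonincreasing. ∎

For $a=1$, condition (2) says that $c$ is concave, which always holds. For $a=0$ it says that $\ell$ is concave. For CES utilities, $\nabla^2\ell=\kappa(\mathrm{diag}(s)-ss^\top)$, so (2) says that $a\ge\kappa$. Lemmas 1 and 3 now give the following table.

| Type | Valid exponents | Gross substitutes |
|---|---|---|
| Fisher seller, or seller with a reserve price | $[0,1]$ | yes |
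| Seller with an earning limit | $\{0\}$ | yes |
| Seller who earns $p^\omega$, $0<\omega\le1$ | $[0,\omega]$ | yes |
| Linear, quasi-linear, spending constraint, or CES with $\rho\ge0$ | $[0,1]$ | yes |
| CES with $\rho<0$ | $[\rho/(\rho-1),1]$ | no |
| Leontief | $\{1\}$ | no |
| Linear with positive transaction costs | $\{1\}$ | yes |
| Homogeneous with a utility limit | $\{1\}$ | same as without the limit |

Every exponent is needed. For $0<a<1$, sellers who earn $p^a$ and CES buyers with $\kappa=a$ give $I(\Gamma)=\{a\}$.

## 4 Unstable markets

A *gadget* is a $\Gamma$-market in which every agent's potential is $C^3$ near $q=0$, and whose potential has a strictly positive gradient at $0$. Its *Hessian* is the Hessian at $0$. Adding a Fisher seller with supply $s$ to good $j$ adds $s$ to the $j$-th entry of the gradient and to the $j$-th diagonal entry of the Hessian.

The positive gradient is a surplus of receipts. It can be absorbed by one-good buyers, who do not change the Hessian.

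**Lemma 4.** *If $I(\Gamma)=\emptyset$, then some gadget has a Hessian that is not positive semidefinite.*

*Proof.* A *test* consists of a type $F\in\Gamma$, a point $\tau\in\Omega_F$ with every $e^{\tau_l}$ rational, and a vector $v$. It defines the numbers
$$h=v^\top\nabla^2F(\tau)\,v,\qquad g=\sum_l\partial_lF(\tau)\,v_l^2 .$$
By Lemma 1(a) and continuity, $a\in[0,1]$ lies in $I(\Gamma)$ if and only if $h-ag\ge0$ for all tests.

By compactness, there are finitely many tests $(F_i,\tau_i,v^i)$ such that $\min_i(h_i-ag_i)<0$ for all $a\in[0,1]$. By the minimax theorem, there are weights $\alpha_i\ge0$ such that $\bar h=\sum\alpha_ih_i$ and $\bar g=\sum\alpha_ig_i$ satisfy $\bar h-a\bar g<0$ on $[0,1]$. Equivalently,
$$\bar h+\max(0,-\bar g)<0.\tag{3}$$
This is an open condition. So we may assume that the $\alpha_i$ are positive rationals and that each $v^i$ has distinct nonzero entries. Rounding these entries, we may also assume that each has the form $\pm\gamma^e$ with $e$ an integer and $|e|\le d$. Here $\gamma>1$ is a rational close to $1$, and $d$ is an integer.

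Let $T$ be a large integer. Create a good $J$ with *label* $V_J$ for each of the numbers $\pm\gamma^e$, $-d\le e\le T-1+d$. For each test $i$, sign $\sigma$ and $t\in\{0,\dots,T-1\}$, add an agent of type $F_i$ with weight $\alpha_i\gamma^{-2t}$ and units $e^{\tau_i}$. His $l$-th good is the one labelled $\sigma\gamma^tv^i_l$. Let $\Psi$ be the resulting potential.

The weights cancel the scales, so
$$V^\top\nabla^2\Psi(0)\,V=2T\bar h .$$

Now consider $G_J=\partial_J\Psi(0)\,V_J^2$ for a good with $V_J=\pm\gamma^e$. Each pair $(i,l)$ determines at most one $(\sigma,t)$ with $\sigma\gamma^tv^i_l=V_J$. When there is one, the pair contributes $\alpha_i\,\partial_lF_i(\tau_i)(v^i_l)^2$ to $G_J$. If $d\le e\le T-1-d$, then every pair contributes, and $G_J=\bar g$. There are $8d$ other goods. For them, $|G_J|$ is at most a constant $C$ that does not depend on $T$.

Add to each good a Fisher seller with a rational supply $s_J$ such that
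$$\max(0,-G_J)<s_JV_J^2\le\max(0,-G_J)+1/T .$$
The gradient is now strictly positive, so the market is a gadget. The quadratic form of its Hessian at $V$ is at most
$$2T\big(\bar h+\max(0,-\bar g)\big)+8dC+2(T+2d)/T .$$
By (3), this is negative for large $T$. ∎

Next we divide the goods of a gadget into *terminals* and *internal goods*. We always require the internal block of the Hessian to be positive definite. The *form* of the gadget is the Schur complement of that block, which is a matrix indexed by the terminals.

**Lemma 5.** *Suppose that $I(\Gamma)=\emptyset$. There are one-terminal gadgets with a positive form and with a negative form. If some type is not submodular, there are also two-terminal gadgets whose forms have a positive and a negative off-diagonal entry.*

*Proof.* A single Fisher seller has a positive form.

For a negative form, take the gadget of Lemma 4, with Hessian $H$. Let $S$ be a minimal set of goods such that $H_{SS}$ is not positive semidefinite, and choose a terminal $k\in S$. Add a small supply to each good of $S\setminus\{k\}$. Their block becomes positive definite, while the block of $S$ still has a negative direction. Then add a large supply to each good outside $S$. The internal block is now positive definite, and the whole Hessian is not positive semidefinite. So the form is negative.

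If $F$ is not submodular, Lemma 1(b) gives, after renumbering, a point $\tau\in\Omega_F$ with $\partial_1\partial_2F(\tau)>0$. We may take $e^\tau$ rational. Use one agent of type $F$ with these units, and add Fisher sellers to make the gradient positive. The terminals are goods $1$ and $2$. As the supplies of the other goods grow, the off-diagonal entry of the form tends to $\partial_1\partial_2F(\tau)$. So we obtain a gadget with an off-diagonal entry $\chi>0$.

Finally, join two copies of this gadget at one terminal. Make that good internal, and give it a large additional supply $s$. The new off-diagonal entry is $-\chi^2/(s+O(1))<0$. ∎

## 5 Simulating quadratic programs

A point $\xi$ in a box is an *$\eta$-KKT point* of a function $f$ if two conditions hold for every $j$. First, $\partial_jf(\xi)\le\eta$ whenever $\xi_j$ is above its lower bound. Second, $\partial_jf(\xi)\ge-\eta$ whenever $\xi_j$ is below its upper bound. We consider
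$$\min\ \tfrac12\xi^\top Q\xi+b^\top\xi\quad\text{over }\xi\in[0,1]^n,\tag{QP}$$
where $Q$ is symmetric and the data are rational.

**Lemma 6.** *Suppose that $I(\Gamma)=\emptyset$. There is a rational $r\in(0,1]$, depending only on $\Gamma$, with the following property. Let (QP) and $\eta>0$ be given, and suppose that $n=1$ or that some type is not submodular. Then there are a $\Gamma$-market with goods $0,\dots,N$ and numbers $\delta,\varepsilon>0$ such that, for $R=r$, every $\varepsilon$-equilibrium $q$ lies in the interior of the price range, and*
$$\xi_j=(q_j-q_0)/\delta\qquad(1\le j\le n)$$
*is an $\eta$-KKT point of (QP).*

*If $\Gamma$ is effective, the construction takes polynomial time. A $2\eta$-KKT point can then be computed in polynomial time from any point within $\varepsilon$ of $q$.*

*Proof.* Fix the gadgets of Lemma 5. Choose $r$ and $\beta>0$ so that each of them is $C^3$ around the box $[-r,r]^k$, has all gradient entries at least $\beta$ on that box, and has internal block $\succeq\beta I$.

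*The quadratic part.* Goods $1,\dots,n$ are the terminals. Attach copies of both two-terminal gadgets to each pair of terminals, and copies of both one-terminal gadgets to each terminal. Each copy has its own internal goods. Multiply each copy by a rational weight of at least $1$.

The weighted forms add up to a matrix $\tilde Q$. Both signs are available, so we can choose first the off-diagonal entries of $\tilde Q$ and then its diagonal, to obtain $\|\tilde Q-Q\|\le\eta/2$. Unmarked norms in this proof are the maximum norm and its operator norm.

Let $\Psi$ be the potential of these copies, on goods $1,\dots,N$. Write
$$H=\nabla^2\Psi(0)=\begin{pmatrix}X&Y\\Y^\top&Z\end{pmatrix},$$
with the terminals first. Then $Z\succeq\beta I$ and $\tilde Q=X-YZ^{-1}Y^\top$. Also $\partial_j\Psi\ge\beta$ on $[-r,r]^N$ for every $j$. Extend $b$ by zeros on the internal goods.

Choose $M\ge2$ that is at least each of
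$$N,\quad 1/\beta,\quad 1/\eta,\quad 1/r,\quad \|b\|,\quad \|Q\|,\quad \|H\|,\quad \|Z^{-1}Y^\top\|,$$
and such that $\|\nabla\Psi(q)-\nabla\Psi(0)-Hq\|\le M\|q\|^2$ on $[-r,r]^N$. Choose
$$\delta\in[M^{-7}/200,\ M^{-7}/100],\qquad\Delta\in[M\delta,2M\delta],\qquad\varepsilon\in[\delta^2/2,\delta^2],$$
with $e^\delta$, $e^\Delta$ and $\varepsilon$ rational.

*The windows.* Put $x_j=q_j-q_0$. Give each terminal the window $[\underline x_j,\overline x_j]=[0,\delta]$, and each internal good the window $[-\Delta,\Delta]$.

A linear buyer with *threshold* $\theta$ for good $j$ has potential proportional to $\max(\theta-q_j,-q_0)$. He spends everything on good $j$ if $x_j<\theta$, and everything on good $0$ if $x_j>\theta$. For each $j\ge1$ add two such buyers.

- The first has threshold $\underline x_j$ and budget $W$, where $W\ge1+\max_i|\partial_i\Psi|$ throughout the price range.
- The second has threshold $\overline x_j$ and a rational budget $m_j$ within $\delta^2$ of $\partial_j\Psi(0)-\delta b_j$. This budget is positive by the choice of $\delta$.

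Let $W_0$ be the total budget of the threshold buyers. Give good $0$ a Fisher seller with supply $S\ge4(W_0+1)/\delta^2$, and a one-good buyer with budget $S$.

*Confinement.* Let $q$ be an $\varepsilon$-equilibrium with net receipts $z$. Then $z_0$ lies between $S(e^{q_0}-1)-W_0$ and $S(e^{q_0}-1)$. This forces $|q_0|\le\delta^2$.

If $x_j<\underline x_j$, then $z_j\le\partial_j\Psi-W\le-1$ and $q_j<R$, which is impossible. If $x_j>\overline x_j$, then $z_j=\partial_j\Psi\ge\beta>\varepsilon$ and $q_j>-R$, which is also impossible. So every $x_j$ lies in its window. Hence $\|q\|\le3M\delta<r/4$, and $|z_j|\le\varepsilon$ for all $j$.

*Decoding.* If $x_j>\underline x_j$, the threshold buyers spend at most $m_j$ on good $j$. If $x_j<\overline x_j$, they spend at least $m_j$. Therefore
$$x_j>\underline x_j\ \Rightarrow\ \partial_j\Psi(q)-m_j\le\varepsilon,\qquad x_j<\overline x_j\ \Rightarrow\ \partial_j\Psi(q)-m_j\ge-\varepsilon .$$
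By the Taylor bound,
$$\|\nabla\Psi(q)-m-(Hx+\delta b)\|\le9M^3\delta^2+M\delta^2+\delta^2\le11M^3\delta^2 .$$
Write $x/\delta=(\xi,\zeta)$ and $\nu=12M^3\delta$. Then $(\xi,\zeta)$ is a $\nu$-KKT point, over the rescaled windows, of the quadratic function with Hessian $H$ and linear term $b$.

Let $\zeta^*=-Z^{-1}Y^\top\xi$. This point lies in the rescaled windows, since $\|\zeta^*\|\le M\le\Delta/\delta$. The internal part of the gradient is $Z(\zeta-\zeta^*)$, so the KKT conditions give
$$\beta\|\zeta-\zeta^*\|_2^2\le(\zeta-\zeta^*)^\top Z(\zeta-\zeta^*)\le\nu\|\zeta-\zeta^*\|_1 .$$
Hence $\|\zeta-\zeta^*\|\le\nu M^2$. The terminal part of the gradient is $X\xi+Y\zeta+b$, and it is therefore within $\nu M^3$ of $\tilde Q\xi+b$. Since
$$\nu(1+M^3)\le24M^6\delta\le\eta/2\quad\text{and}\quad\|\tilde Q-Q\|\le\eta/2,$$
the point $\xi$ is an $\eta$-KKT point of (QP). The same argument applies if the terminal windows are replaced by subintervals of $[0,\delta]$, with the box of (QP) shrunk accordingly.

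*Running time.* The gadgets are fixed and are $C^3$ near $0$. So their gradients, Hessians and forms can be computed to any precision in polynomial time, by finite differences. All the rationals above can be taken to have polynomial length.

From a point within $\varepsilon$ of $q$, compute $\xi$ to within $3\delta$. Round every coordinate that is at most $3\delta$ to $0$, and every coordinate that is at least $1-3\delta$ to $1$. The result is within $6\delta$ of $\xi$, and it lies on every face of the box on which $\xi$ lies. So it is a $2\eta$-KKT point. ∎

The price range in Lemma 6 may be narrow. Either of two standard kinds of seller lets us widen it.

**Lemma 7.** *Suppose in addition that $\Gamma$ contains the seller with a reserve price or the seller with an earning limit. Then Lemma 6 holds for any given $R\ge r$. It holds for $R=\infty$ if every type in the gadgets is a buyer with a bounded budget, or a one-good seller with nonnegative, nondecreasing earnings.*

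*Proof.* Choose $W$ so that every $z\in\partial\Psi(q)$, for $q$ in the price range, has $z_j\ge1-W$, and has $z_j\le W-1$ when $q_j\le r$. For finite $R$, a Lipschitz bound gives such a $W$. For $R=\infty$, it comes from the total budget of the buyers and the earnings of the sellers at log price $r$.

Fix $\theta\in[r/3,r/2]$ with $e^\theta$ rational. Add one of the following devices to each good $j\ge1$.

- A seller with reserve price $e^\theta$, whose stock is worth $W$ at that price.
- A seller with earning limit $W$, binding for all $q_j\ge-1$, together with a linear buyer with budget $W$ and threshold $\theta$. This budget is counted in $W_0$.

As before, $|q_0|\le\delta^2$. The device's net receipts on good $j$ are then at most $0$ if $q_j<\theta-\delta^2$, at least $0$ if $q_j\ge-1$, and at least $W$ if $q_j>\theta+\delta^2$.

If $x_j<\underline x_j$, then $z_j\le-1$, which is impossible. If $q_j>\theta+\delta^2$, then $z_j\ge1$, which is also impossible. So $q$ lies in $[-r,r]^{N+1}$. There, $x_j>\overline x_j$ gives $z_j\ge\beta$, as before. Thus every $x_j$ lies in its window, the devices contribute zero on goods $1,\dots,N$, and the decoding is unchanged. ∎

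## 6 Existence of convex programs

Say that a convex program *captures* the equilibria of a market if they are the image of its optimal solutions, or of its optimal primal–dual pairs, under a continuous map. The program may have any size and any variables. Both of these solution sets are convex, so the equilibria then form a connected set.

**Theorem 8.** *For every class $\Gamma$, the following are equivalent.*

1. *$I(\Gamma)\ne\emptyset$.*
2. *The equilibria of every $\Gamma$-market are captured by a convex program.*
3. *The set of equilibria of every $\Gamma$-market is connected or empty.*

*If they hold, then $(P_a)$ captures the equilibria for every $a\in I(\Gamma)$. If they fail, then for every $k$ some $\Gamma$-market of size $O(k)$ has an equilibrium set with at least $2^k$ components.*

*Proof.* Lemma 2 shows that (1) implies (2), and we have just seen that (2) implies (3).

Suppose that $I(\Gamma)=\emptyset$. Apply Lemma 6 with $n=1$, $Q=-1$, $b=1/2$ and $\eta=1/8$. Every equilibrium in the price range lies in its interior and has
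$$\xi\in\{0\}\cup[3/8,5/8]\cup\{1\}.$$
So the equilibria in the range with $\xi=0$ form an open and closed subset of the set of all equilibria. The same holds for $\xi=1$. We show that both subsets are nonempty.

Lower the upper end of the terminal's window to a positive value of at most $\delta/4$. Minimize the potential of the modified market over the price range. The proof of Lemma 6 shows that the minimizer is an interior point, hence an equilibrium, and that $\xi=0$. At this point the buyer whose threshold was changed spends everything on the terminal, as he does in the original market. So the point is an equilibrium of the original market. Raising the lower end of the window to a value in $[3\delta/4,\delta)$ gives an equilibrium with $\xi=1$ in the same way.

The equilibrium set is therefore disconnected. Taking $k$ disjoint copies of the market gives at least $2^k$ components. ∎

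## 7 Computation of equilibrium prices

We use four known results.

- A convex function on a box can be minimized to additive error $2^{-b}$ in polynomial time, given a Lipschitz constant in binary and a polynomial-time routine for approximating its values [GLS88, Section 4.3].
- $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$ [FGHS23].
- Finding an $\eta$-KKT point of (QP), with $\eta$ in binary, is CLS-complete [FGHS25].
- A fixed point of a monotone self-map of the grid $[N]^n$ can be found deterministically with $(\log N)^{O(\log^2n)}$ evaluations and bit operations [CGLY26, Theorem 1].

**Theorem 9.** *Let $\Gamma$ be an effective class. Then $\mathrm{EQ}(\Gamma)$ is in CLS, and exactly one of the following cases applies.*

1. *$I(\Gamma)\ne\emptyset$. Then $\mathrm{EQ}(\Gamma)$ can be solved in polynomial time.*
2. *$I(\Gamma)=\emptyset$ and every type is submodular. Then $\mathrm{EQ}(\Gamma)$ reduces to finding a Tarski fixed point, and can be solved in time $L^{O(\log^2L)}$ on inputs of length $L$.*
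3. *$I(\Gamma)=\emptyset$ and some type is not submodular. Then $\mathrm{EQ}(\Gamma)$ is CLS-complete, even on instances where no price bound binds at any $\varepsilon$-equilibrium.*

*Proof.* Norms in this proof are Euclidean. Compute $K\ge1$ such that, on a neighborhood of $D$, the function $\Phi$ is $K$-Lipschitz and $\Phi+\frac K2\|q\|^2$ is convex. For $x\in D$ define
$$P(x)=\arg\min_{q\in D}\ \Phi(q)+K\|q-x\|^2 .$$
The objective is $K$-strongly convex. So $P$ is well defined and $2$-Lipschitz, and it can be computed to any precision in polynomial time. Comparing $P(x)$ with $x$ gives
$$\Phi(P(x))\le\Phi(x)-K\|P(x)-x\|^2.\tag{4}$$
The optimality conditions show that $P(x)$ is a $2K\|P(x)-x\|$-equilibrium. So it suffices to find a rational $x$ with
$$\|P(x)-x\|\le\varepsilon':=\varepsilon/(2K).\tag{5}$$

*Membership in CLS.* Condition (5) asks for an approximate fixed point of a Lipschitz self-map of a box that can be evaluated to any precision in polynomial time. This problem is in PPAD [Pap94].

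For PLS, use a fine grid on $D$. Let the successor of $x$ be a grid point within $\varepsilon'^2/4$ of $P(x)$. Let the cost of $x$ be an approximation of $\Phi(x)$ to within $K\varepsilon'^2/4$. If (5) fails, then (4) shows that the successor has a strictly smaller cost. So every local optimum satisfies (5).

*Case 1.* Solve $(P_a)$ over the image of $D$, which is a box. This gives $x\in D$ with $\Phi(x)\le\min_D\Phi+K\varepsilon'^2$. Then (4) implies (5).

*Case 2.* We first show that $P$ is monotone, by the argument of Topkis [Top78]. Let $f(q,x)$ be the objective that defines $P$. Let $x\le x'$, and put $u=P(x)$ and $u'=P(x')$. Since $\Phi$ is submodular,
$$f(u\wedge u',x)+f(u\vee u',x')\le f(u,x)+f(u',x').$$
The minimizers are unique, so $u\le u'$.

We can only approximate $P$, so we make it strictly monotone before rounding. Let $\bar x$ be the mean of the coordinates of $x$, and put
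$$\tilde P(x)=(1-\mu)P(x)+\mu\bar x\mathbf 1 .$$
Take a grid on $D$ with spacing $h$. Choose $h$ and $\mu\in(0,1)$ of polynomial length with $\sqrt n\,(2h+2R\mu)\le\varepsilon'$.

If $x\le x'$ are distinct grid points, then every coordinate of $\tilde P(x')-\tilde P(x)$ is at least $\mu h/n$. Approximate $\tilde P$ deterministically to within $\mu h/(3n)$ in each coordinate, clip the result to $D$, and round it down to the grid. This defines a monotone self-map of the grid that can be evaluated in polynomial time. At a fixed point $x$, each coordinate of $P(x)-x$ has absolute value at most $2h+2R\mu$. So (5) holds, and [CGLY26] gives the time bound.

*Case 3.* Lemma 6, applied with $\eta/2$ in place of $\eta$, reduces the problem of [FGHS25] to $\mathrm{EQ}(\Gamma)$. ∎

If $\Gamma$ has earning limits or reserve prices, Lemma 7 shows that the hardness in case 3 persists for arbitrarily wide price ranges. Adding reserve prices to a class never changes which case applies. Condition (R3) is used only through Lemma 1(b), so Theorem 8 and cases 1 and 2 do not need it.

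## 8 Markets with earning and utility limits

In this section $\mathcal U$ is a family of concave homogeneous utilities. We assume that it contains the linear ones and that its potentials are regular and effective. A Fisher seller is the same as a seller whose earning limit does not bind in the price range, so we allow both.

### 8.1 Market $\mathcal M_1$: earning limits

**Corollary 10.** *If $\ell(q)=\log c(e^q)$ is concave for every utility in $\mathcal U$, then $\mathcal M_1$ has a convex program and its equilibria can be computed in polynomial time. This holds in particular under gross substitutability. Otherwise $\mathcal M_1$ has no convex program, and the problem is CLS-complete.*

*Proof.* Earning limits force $a=0$. By Lemma 3, $0\in I(\Gamma)$ if and only if every $\ell$ is concave.

If $-\ell$ is submodular, then its Hessian has nonpositive off-diagonal entries and zero row sums. It is therefore positive semidefinite, and $\ell$ is concave by Lemma 1(a). So case 2 of Theorem 9 cannot occur. Now apply Theorems 8 and 9. ∎

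For CES utilities, the boundary is thus exactly at $\rho=0$. On the hard side, the result holds in the original model of [DJM+16].

**Corollary 11.** *Fix a rational $\rho<0$, or let $\rho=-\infty$ stand for Leontief utilities. Computing an $\varepsilon$-equilibrium of $\mathcal M_1$ is CLS-hard, even on markets that have an equilibrium and satisfy all of the following:*

- *there are no price bounds;*
- *each good has exactly one seller;*
- *each buyer wants at most two goods, and has a linear utility or a CES utility with parameter $\rho$.*

*Proof.* Apply Lemma 7 with $R=\infty$ to the class formed by these types and the Fisher seller. The resulting market has an equilibrium, because a minimizer of $\Phi$ over $[-r,r]^{N+1}$ is an interior point. Give each Fisher seller an earning limit that does not bind for $q_j\le2$. This does not affect the argument.

Good $0$ has a single seller. Suppose that a good $j\ge1$ has sellers with earnings $E_1,\dots,E_t$ and limits $c_1,\dots,c_t$. Move seller $i$ to a new good $j_i$. Add a linear buyer with budget $c_i+1$ who values $j_i$ and $j$ equally. Let good $j$ be sold by one new seller whose limit $\sum_i(c_i+1)$ binds for $q_j\ge-1$. An equilibrium of the old market extends to the new one by setting $p_{j_i}=p_j$.

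Now take an $\varepsilon$-equilibrium of the new market. We cannot have $p_{j_i}<p_j$, since the new buyer would then spend $c_i+1$ on $j_i$. If $p_{j_i}=p_j$, he spends $E_i(p_j)\pm\varepsilon$ on $j_i$. If $p_{j_i}>p_j$, he spends nothing on $j_i$, and $E_i(p_j)\le E_i(p_{j_i})\le\varepsilon$. In both cases he spends $c_i+1-E_i(p_j)\pm\varepsilon$ on good $j$.

So the net receipts on good $j$, computed in the old market, are at least $-(t+1)\varepsilon$. They are at most $(t+1)\varepsilon$ if $q_j\ge-1$. The first bound is enough to exclude $x_j<\underline x_j$, and this gives $q_j\ge-1$. Hence the reduction goes through after dividing $\varepsilon$ by the largest value of $t+1$. ∎

### 8.2 Market $\mathcal M_2$: utility limits

Here $1\in I(\Gamma)$ for every $\mathcal U$, by Lemma 3. So $(P_1)$ captures the equilibria. For $a=1$, inequality (1) becomes $f^\top p^*>f^\top p$. This extends the Arrow–Hurwicz theorem of [DJM+16] for $\mathcal M_2$ from linear utilities to all of $\mathcal U$.

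### 8.3 Both limits

**Corollary 12.** *With both earning limits and utility limits there is no convex program. Equilibria can be computed in quasi-polynomial time if every utility in $\mathcal U$ satisfies gross substitutability. Otherwise the problem is CLS-complete.*

*Proof.* The two limits force $a=0$ and $a=1$ respectively, so $I(\Gamma)=\emptyset$. For $j\neq l$, a buyer with a utility limit has
$$\partial_j\partial_lF=-\psi''s_js_l-\psi'\,\partial_j\partial_l\ell .$$
Here $\psi''\ge0$, with equality where the limit does not bind. Scaling all prices up reaches that region without changing $\nabla^2\ell$. So $F$ is submodular if and only if $-\ell$ is. Now apply Theorems 8 and 9. ∎

The first sentence of Corollary 12 was already shown in [GHM24].

Two tractable features can combine into a hard model. Add to the linear utilities the nested CES utility with unit cost
$$c(p)=\big(1/\sqrt{p_1p_2}+1/p_3\big)^{-1}.$$
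Its function $\ell$ is concave, but goods $1$ and $2$ are complements. With either limit alone, this model has a convex program and a polynomial-time algorithm. With both limits it is CLS-complete.

## 9 Discussion

The main question left open is the exact complexity of case 2 of Theorem 9. These problems have no convex program, and they are not CLS-hard unless CLS has quasi-polynomial algorithms. Batziou, Fearnley, Hollender and Savani [BFHS26] showed that Tarski fixed points require superpolynomial time under cryptographic assumptions. We have not transferred that bound to the classes in case 2.

For $\mathcal M_1$ with homogeneous gross substitutes utilities, inequality (1) gives a logarithmic version of the Arrow–Hurwicz theorem. We have not addressed the linear version asked for in [DJM+16].

Finally, the classification relies on a potential function. Exchange markets and general non-homogeneous utilities need not have one, and they can be PPAD-hard [CPY17, CT09].
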